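\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.3in]{geometry}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\CF}{\cl{CF}}
\newcommand{\Ker}{\cl{Ker}}
\newcommand{\PEq}{\cl{PEq}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\EE}{\mathbb E}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\upshape(\alph*)},leftmargin=2pc}

\begin{document}

\title[Complete invariants and canonical forms]{Complete invariants and canonical forms relative to a generic oracle}
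\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find an oracle relative to which every polynomial-time equivalence relation has a polynomial-time complete invariant, but some have no polynomial-time canonical form. This answers a question of Fortnow and Grochow. The join of any Cohen generic set with an $\cl{EXPSPACE}$-complete set is such an oracle.

In the other direction, we show that if all these complete invariants exist, then $\cl{UP}\subseteq\cl{ZPP}$.

The main step is a finite theorem about decision trees, which is proved by maximizing entropy. Forcing then turns it into a statement about oracles.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sim$ be an equivalence relation on the set of finite binary strings. A function $f$ is a \emph{complete invariant} for $\sim$ if $x\sim y\iff f(x)=f(y)$ for all $x,y$. It is a \emph{canonical form} if moreover $f(x)\sim x$ for all $x$, so that $f$ selects a representative from each class. Let $\PEq$ be the class of equivalence relations that are decidable in polynomial time. Let $\Ker$ and $\CF$ be the classes of those with a polynomial-time complete invariant and a polynomial-time canonical form, respectively. Then
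\[
\CF\subseteq\Ker\subseteq\PEq.
\]
Which of these inclusions can be strict?

If $\cl P=\cl{NP}$, then neither is, since one can compute the first element of each class. Blass and Gurevich \cite{BG1,BG2}, who began the study of these classes, separated them relative to oracles. Fortnow and Grochow \cite{FG} obtained both separations relative to a single oracle. They also gave evidence against each collapse: if $\CF=\Ker$, then the polynomial hierarchy collapses, and if $\Ker=\PEq$, then $\cl{UP}\subseteq\cl{BQP}$. They asked whether there is an oracle relative to which $\CF\neq\Ker=\PEq$. To our knowledge, $\Ker=\PEq$ has so far been known only for oracles with $\cl P=\cl{NP}$.

In this article we answer their question. Recall that a set $G$ is \emph{$1$-generic} if it is Cohen generic for computably enumerable sets of conditions (see Section~\ref{s:oracle}).

\begin{theorem}\label{t:oracle}
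Let $A$ be $\cl{EXPSPACE}$-complete under polynomial-time reductions and let $G$ be $1$-generic. Then $\CF\neq\Ker=\PEq$ relative to $A\oplus G$.
\end{theorem}

No bound on the lengths of equivalent strings is assumed here. The separation is easy and is known for generic oracles \cite{BG1,FG}. The new part is the collapse, and it rests on the following finite statement.

\begin{theorem}\label{t:trees}
There is a constant $C$ with the following property. Let $n\geq2$, let $V$ be finite and let $|X|\leq 2^n$. Suppose that $\sim_b$ is an equivalence relation on $X$ for every $b\in\{0,1\}^V$, and that for all $x,y\in X$, a decision tree of depth at most $n$ decides whether $x\sim_b y$. Then there is a function $f$ with
\[
x\sim_b y\iff f(x,b)=f(y,b)
\]
for all $x,y,b$, such that each $f(x,\cdot)$ is computed by a decision tree of depth at most $n^C$.
\end{theorem}

This plays the role for $\Ker$ and $\PEq$ that the bound of decision tree depth in terms of certificate size plays for $\cl P$ and $\cl{NP}\cap\cl{coNP}$ in the work of Blum and Impagliazzo \cite{BI}. A new difficulty is that the function $f$ is not given. The members of a class must agree on a name for it, although each of them reads a different small part of $b$ and may be unable to find any other member.

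We also strengthen the evidence of Fortnow and Grochow that $\Ker\neq\PEq$ holds without oracles, by removing the quantum computation from their result.

\begin{theorem}\label{t:up}
If $\Ker=\PEq$, then $\cl{UP}\subseteq\cl{ZPP}$. This holds relative to every oracle.
\end{theorem}

The conclusion $\cl{UP}\subseteq\cl{RP}$ is derived in \cite{FG} from the stronger hypothesis $\CF=\PEq$.

\subsection*{What the results show}
Together, the theorems locate the strength of $\Ker=\PEq$ between unique and arbitrary witnesses. It makes all problems with unique witnesses easy. However, no relativizing argument derives from it that $\cl{NP}\subseteq\cl{BQP}$, or that the polynomial hierarchy collapses (Remark~\ref{r:ph}).

\subsection*{Structure of the paper}
Section~\ref{s:trees} contains notation and a lemma on certificates. In Section~\ref{s:approx} we construct invariants on which equivalent elements nearly agree. These are made exact in Section~\ref{s:exact}, which proves Theorem~\ref{t:trees}. Theorem~\ref{t:oracle} is proved in Section~\ref{s:oracle} and Theorem~\ref{t:up} in Section~\ref{s:up}. Section~\ref{s:open} lists some questions.

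\section{Trees and certificates}\label{s:trees}

Fix a finite set $V$ of variables. A \emph{world} is an element of $\{0,1\}^V$ and an \emph{assignment} is a partial function $\kappa$ from $V$ to $\{0,1\}$. Its size is $|\kappa|=|\dom\kappa|$. Two assignments are \emph{compatible} if some world extends both. For worlds $a,b$ and $B\subseteq V$, we write $b[\kappa]$ for $b$ overwritten by $\kappa$, $b^B$ for $b$ with the variables in $B$ flipped, and $a\triangle b$ for the set of variables on which $a$ and $b$ differ.

Decision trees may have arbitrary labels at their leaves and never query a variable twice on one branch. We identify each branch with an assignment. A function $f(x,b)$ has \emph{depth $D$} if each $f(x,\cdot)$ is computed by a decision tree of depth at most $D$. Given equivalence relations $\sim_b$, we call $f$ a \emph{complete invariant} if each $f(\cdot,b)$ is one for $\sim_b$.

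The next lemma is a variant of the usual argument with certificates, as in \cite{BI}. It finds the approximate value attached to a true certificate without having to find such a certificate.

\begin{lemma}\label{l:lookup}
Let $(Y,d)$ be a nonempty metric space and $\gamma\geq0$. Let $\cC$ be a finite set of pairs $(\kappa,v)$, where $|\kappa|\leq D$ and $v\in Y$. Suppose that $d(v,v')\leq\gamma$ whenever $(\kappa,v),(\kappa',v')\in\cC$ and $\kappa,\kappa'$ are compatible. Then a decision tree of depth at most $(2D+1)D$ computes a function $P$ into $Y$ such that
\[
(\kappa,v)\in\cC\text{ and }\kappa\subseteq b\ \Longrightarrow\ d(P(b),v)\leq3\gamma.
\]
\end{lemma}

\begin{proof}
In each of $2D+1$ rounds, list the first member of $\cC$ whose assignment is compatible with the answers so far, and query its remaining variables. Repetitions are allowed. Output a listed value that is within $2\gamma$ of more than half of the listed values. If any step is impossible, output a fixed element of $Y$.

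Suppose that $(\kappa,v)\in\cC$ and $\kappa\subseteq b$. Then all rounds are completed. If the assignment listed in round $i$ disagrees with $b$ at $s$, then $s$ is first queried in round $i$. Hence at most $D$ listed assignments are incompatible with $\kappa$, and more than half of the listed values are within $\gamma$ of $v$. Each of these is a permitted output, and every permitted output is within $2\gamma$ of one of them.
\end{proof}

We write $H$ for entropy with natural logarithms, $H_2$ for the binary entropy function and $\|\mu-\mu'\|$ for total variation distance. We use three standard inequalities. Let $\mu,\mu'$ be distributions on a finite set $\cF$. If $\|\mu-\mu'\|\leq p\leq\frac12$, then
\begin{equation}\label{e:fano}
|H(\mu)-H(\mu')|\leq H_2(p)+p\ln|\cF|
\end{equation}
by Fano's inequality for an optimal coupling. By Pinsker's inequality,
\begin{equation}\label{e:pinsker}
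H\Big(\frac{\mu+\mu'}2\Big)\geq\frac{H(\mu)+H(\mu')}2+\frac12\|\mu-\mu'\|^2.
\end{equation}
Finally, let $S$ be a random subset of a set of size at most $m$. Gibbs' inequality for the weights $e^{-n|S|}$ gives
\begin{equation}\label{e:gibbs}
H(S)\leq n\,\EE|S|+m\ln(1+e^{-n})\leq n\,\EE|S|+me^{-n}.
\end{equation}

\section{Approximate invariants}\label{s:approx}

Until the end of Section~\ref{s:round}, we fix $n$, $X$ and $\sim_b$ as in Theorem~\ref{t:trees}, together with trees $T_{xy}$ of depth at most $n$ that decide $x\sim_b y$. By discarding unused variables we can assume $|V|\leq2^{3n}$. We can also assume that $n$ exceeds any given absolute constant, since replacing $n$ by $\max(n,n_0)$ only affects $C$.

For a set $\Lambda$, let $d$ be the normalized Hamming distance on $\Lambda^K$. The aim of this section is the next result.

\begin{proposition}\label{p:approx}
Let $D=3n^{26}$ and $K=3600(n+D)$. There are a finite set $\Lambda$ and a function $u(x,b)\in\Lambda^K$ of depth $D$ such that
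\begin{enumerate}
\item if $x\sim_b x'$, then $d(u(x,b),u(x',b))\leq\frac1{30}$, and
\item if $x\not\sim_b x'$, then $d(u(x,b),u(x',b))=1$.
\end{enumerate}
\end{proposition}

We first describe the idea. While $x$ may be unable to find other members of its class, it can plant one. That is, it can find $y$ and a small assignment $\rho$ with $x\sim_{b[\rho]}y$. Suppose that $(y,\rho)$ is random and each variable is unlikely to be touched. Then the same pair usually works for any given $x'\sim_b x$, since $T_{xx'}$ does not notice the change. We single out one distribution of such pairs by maximizing a strictly concave score, and then sample from it with shared randomness.

\subsection{Samples}

A set $B\subseteq V$ is a \emph{sensitive block} for $(x,y)$ at $a$ if $x\sim_a y$ and $x\not\sim_{a^B}y$. We need two observations of Nisan \cite{Ni}. First, there are at most $n$ pairwise disjoint sensitive blocks, since each of them contains a variable that $T_{xy}$ reads on $a$. Second, a minimal sensitive block $B$ has size at most $n$, since $T_{xy}$ reads all its variables on $a^B$.

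A \emph{pattern} is a pair $(y,\rho)$, where $y\in X$ and $\rho$ is an assignment of size at most $n^2$. The set $\cF$ of patterns satisfies
\[
|\cF|\leq 2^n(2|V|+1)^{n^2}\leq e^{5n^3}.
\]

\begin{definition}
An \emph{$x$-sample} is a triple $(y,\rho,c)$, where $y\in X$ and $\rho\subseteq c$ are assignments with $|c|\leq3n^2$, such that $\dom\rho$ is the union of a possibly empty family of pairwise disjoint sets of size at most $n$ with the following property. For every world $a\supseteq c$, we have $x\sim_a y$ and each set in the family is a sensitive block for $(x,y)$ at $a$.

Then $(y,\rho)$ is a pattern, called the \emph{pattern of the sample}. The \emph{footprint} of the sample in a world $b$ is
\[
\dom\rho\cup(b[c]\triangle b)\subseteq\dom c.
\]
\end{definition}

The \emph{trivial} $x$-sample $(x,\emptyset,\emptyset)$ has empty footprint. Other samples are obtained as follows.

\begin{lemma}\label{l:sample}
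Suppose that $x\sim_a y$, and that $U$ is a union of pairwise disjoint sensitive blocks for $(x,y)$ at $a$, each of size at most $n$. Then there is an $x$-sample with pattern $(y,a\res U)$ whose footprint in any world $b$ is contained in $U\cup(a\triangle b)$.
\end{lemma}

\begin{proof}
Let $c$ be the restriction of $a$ to $U$ and the variables that $T_{xy}$ reads on $a$ or on $a^B$ for one of the blocks $B$. Then $|c|\leq n^2+(n+1)n\leq3n^2$. All these computations stay the same when $a$ is replaced by another world extending $c$.
\end{proof}

A sample may rely on variables outside $\dom\rho$. The next lemma removes this dependence by enlarging $\rho$. We say that an assignment $\kappa$ \emph{secures} an $x$-sample $(y,\rho,c)$ if $x\sim_{a[\rho]}y$ for every world $a\supseteq\kappa$.

\begin{lemma}\label{l:secure}
Let $\kappa\subseteq b$ and let $(y,\rho,c)$ be an $x$-sample with footprint $Z$ in $b$. Then $\kappa$ secures some $x$-sample $(y,\rho',c')$ with $\rho\subseteq\rho'$ whose footprint $Z'$ in $b$ satisfies $Z'\cap\dom\kappa\subseteq Z$.
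\end{lemma}

\begin{proof}
Let $a=b[c]$ and start with the blocks of the given sample. As long as possible, add a sensitive block $B$ for $(x,y)$ at $a$ that is disjoint from the previous ones and satisfies $|B|\leq n$ and $B\cap\dom\kappa\subseteq a\triangle b$. Let $U$ be the union of all the blocks and $\rho'=a\res U$. Lemma~\ref{l:sample} gives a sample with pattern $(y,\rho')$ and with the required footprint.

Suppose that $\kappa$ does not secure it. Then $x\not\sim_{a'}y$ for some $a'=b'[\rho']$ with $b'\supseteq\kappa$. Thus $a\triangle a'$ is a sensitive block at $a$, and it is disjoint from $U$. Since $a'$ agrees with $b$ on $\dom\kappa\setminus U$, we have $(a\triangle a')\cap\dom\kappa\subseteq a\triangle b$. So we could have added a minimal sensitive block contained in $a\triangle a'$, a contradiction.
\end{proof}

\subsection{Laws with a large score}

An \emph{$x$-law} is a probability distribution $\nu$ on the finite set of $x$-samples. Let $\bar\nu$ be the induced distribution on $\cF$. The \emph{score} of $\nu$ is
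\[
J(\nu)=H(\bar\nu)+n\,\EE_{\bar\nu}|\rho|.
\]
This is a concave function of $\nu$. Its second term will pay for any entropy lost in applying Lemma~\ref{l:secure}.

The \emph{load} of $\nu$ at a variable $s$ in a world $b$ is the probability that $s$ belongs to the footprint in $b$. Let $\epsilon=n^{-8}$. Let $M(x,b)$ be the maximal score of an $x$-law whose loads in $b$ are all at most $\epsilon$. This exists by compactness, since the trivial sample gives such a law. We now show that one can nearly achieve this score after reading a small part of $b$.

\begin{lemma}\label{l:law}
There is a function $\nu(x,b)$ of depth $D$ whose values are $x$-laws such that
\begin{enumerate}
\item $J(\nu(x,b))\geq M(x,b)-n^2e^{-n}$,
\item all loads of $\nu(x,b)$ in $b$ are at most $\epsilon(1+\epsilon)$, and
\item $x\sim_{b[\rho]}y$ for all $(y,\rho)$ in the support of $\bar\nu(x,b)$.
\end{enumerate}
\end{lemma}

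\begin{proof}
For $\kappa\subseteq b$, call an $x$-law \emph{$\kappa$-admissible} if $\kappa$ secures every sample in its support and its load in $b$ is at most $\epsilon$ at every $s\in\dom\kappa$. This depends only on $x$ and $\kappa$. The $\kappa$-admissible laws form a compact set that contains the law of the trivial sample.

We claim that one of them has score at least $M(x,b)-n^2e^{-n}$. Take a law that attains $M(x,b)$ and apply Lemma~\ref{l:secure} to each of its samples. The resulting law is $\kappa$-admissible. Let $(y,\rho)$ and $(y,\rho')$ be the old and the new random pattern. The old one is determined by the new one and the set $\dom\rho'\setminus\dom\rho$. Applying \eqref{e:gibbs} conditionally on $(y,\rho')$, we obtain
\[
H(y,\rho)\leq H(y,\rho')+n\,\EE(|\rho'|-|\rho|)+n^2e^{-n}.
\]
This proves the claim.

The tree for $x$ works in $R=\epsilon^{-2}$ rounds. In round $i$, let $\kappa$ consist of the answers so far and let $\nu_i$ be a $\kappa$-admissible law of maximal score, chosen as a function of $x$ and $\kappa$. Call $s$ \emph{heavy} in this round if $\Pr_{\nu_i}[s\in\dom c]>\epsilon$, and query all heavy variables that are not yet known. There are at most $3n^2/\epsilon$ of them. So the depth is at most $3n^2\epsilon^{-3}=D$.

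Let $\nu(x,b)$ be the average of the laws $\nu_i$. Then (a) holds by the claim and concavity, and (c) holds since all samples are secured by restrictions of $b$. For (b), fix $s$. The load of $\nu_i$ at $s$ is at most $\epsilon$ if $s$ is not heavy in round $i$. The same holds if $s$ was queried before round $i$, by admissibility. This leaves at most one round, so the average load is at most $\epsilon+1/R$.
\end{proof}

\subsection{Equivalent elements have close laws}

\begin{lemma}\label{l:transfer}
If $x\sim_b x'$, then there is an $x'$-law $\tau$ whose loads in $b$ are at most $\epsilon$ and with $\|\bar\tau-\bar\nu(x,b)\|\leq3n\epsilon$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of variables that $T_{xx'}$ reads on $b$. Consider an $x$-sample $(y,\rho,c)$ whose footprint $Z$ in $b$ is disjoint from $Q$. The world $a=b[c]$ agrees with $b$ on $Q$, and so does $a^B$ for each block $B$ of the sample. Hence $x$ and $x'$ are equivalent in all these worlds. By transitivity in these worlds, $x'\sim_a y$ and the blocks are sensitive for $(x',y)$ at $a$. Lemma~\ref{l:sample} converts the sample to an $x'$-sample with the same pattern and with footprint contained in $Z$.

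Now draw a sample from $\nu(x,b)$. If its footprint misses $Q$, convert it with probability $1/(1+\epsilon)$. In all other cases, return the trivial $x'$-sample. The resulting law $\tau$ has loads at most $\epsilon$ by Lemma~\ref{l:law}(b). The pattern changes with probability at most $n\epsilon(1+\epsilon)+\epsilon\leq3n\epsilon$.
\end{proof}

\begin{lemma}\label{l:close}
If $x\sim_b x'$, then $\|\bar\nu(x,b)-\bar\nu(x',b)\|=O(n^{-2})$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $p=3n\epsilon$ and
\[
\theta=H_2(p)+6n^3p+n^2e^{-n}=O(n^{-4}).
\]
By \eqref{e:fano} and $n|\rho|\leq n^3$, moving the distribution of patterns by at most $p$ changes the score by at most $H_2(p)+6n^3p$. So the law in Lemma~\ref{l:transfer} has score at least $M(x,b)-\theta$. In particular, $M(x',b)\geq M(x,b)-\theta$.

Apply Lemma~\ref{l:transfer} to the pairs $(x,x)$ and $(x',x)$. We obtain $x$-laws $\tau,\tau'$ with loads at most $\epsilon$ such that $\bar\tau$ and $\bar\tau'$ are within $p$ of $\bar\nu(x,b)$ and $\bar\nu(x',b)$, respectively. Moreover,
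\[
J(\tau)\geq M(x,b)-\theta,\qquad J(\tau')\geq M(x',b)-\theta\geq M(x,b)-2\theta.
\]
Their average also has loads at most $\epsilon$. Thus by \eqref{e:pinsker},
\[
M(x,b)\geq J\Big(\frac{\tau+\tau'}2\Big)\geq M(x,b)-\frac32\theta+\frac12\|\bar\tau-\bar\tau'\|^2.
\]
Therefore $\|\bar\nu(x,b)-\bar\nu(x',b)\|\leq2p+\sqrt{3\theta}$.
\end{proof}

\subsection{Shared sampling}

We use the correlated sampling of Kleinberg and Tardos \cite{KT} and Holenstein \cite{Ho}. Let $\omega=\langle(\varphi_i,t_i)\mid i\geq0\rangle$ be a sequence of independent uniform points of $\cF\times[0,1)$. For a distribution $\mu$ on $\cF$, let $S_\omega(\mu)=\varphi_i$ for the least $i$ with $t_i<\mu(\varphi_i)$. This is almost surely defined and has distribution $\mu$. Suppose that $\|\mu-\mu'\|=\delta$. Considering the least $i$ with $t_i<\max(\mu(\varphi_i),\mu'(\varphi_i))$ shows that
\begin{equation}\label{e:shared}
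\Pr[S_\omega(\mu)=S_\omega(\mu')]\geq\frac{1-\delta}{1+\delta}\geq1-2\delta.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:approx}]
Let $\Lambda$ be the disjoint union of $\cF^{n+1}$ and $X$. Let $r=(\omega_0,\dots,\omega_n)$ consist of independent sequences as above, and write $(y_i,\rho_i)=S_{\omega_i}(\bar\nu(x,b))$. Define
\[
\lambda_r(x,b)=
\begin{cases}
\langle(y_i,\rho_i)\mid i\leq n\rangle&\text{if the sets $\dom\rho_i$ are pairwise disjoint,}\\
x&\text{otherwise.}
\end{cases}
\]

\begin{claim}\label{c:sound}
If $\lambda_r(x,b)=\lambda_r(x',b)$, then $x\sim_b x'$.
\end{claim}

\begin{proof}
If the common value is in $X$, then $x=x'$. Otherwise, one of the $n+1$ disjoint sets $\dom\rho_i$ contains no variable that $T_{xx'}$ reads on $b$. By Lemma~\ref{l:law}(c), both $x$ and $x'$ are equivalent to $y_i$ in $b[\rho_i]$. So $T_{xx'}$ accepts $b[\rho_i]$, and hence it accepts $b$.
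\end{proof}

Now suppose that $x\sim_b x'$. By Lemma~\ref{l:close} and \eqref{e:shared}, the two tuples of patterns differ with probability $O(n^{-1})$. By Lemma~\ref{l:law}(b), $\dom\rho_i$ and $\dom\rho_j$ meet with probability at most $2n^2\epsilon$ for $i\neq j$. So the second case in the definition of $\lambda_r(x,b)$ has probability $O(n^{-4})$. Since $n$ is large,
\begin{equation}\label{e:agree}
\Pr[\lambda_r(x,b)\neq\lambda_r(x',b)]\leq\tfrac1{60}.
\end{equation}

Call a pair consisting of $x$ and a branch of the tree for $\nu(x,\cdot)$ an \emph{outcome}. There are at most $2^{n+D}$ outcomes, and $\lambda_r(x,b)$ depends only on $r$ and the outcome of $x$ in $b$. Choose $r_1,\dots,r_K$ independently. Consider two outcomes that belong to equivalent elements in some world. By \eqref{e:agree} and Hoeffding's inequality, their labels differ for more than $K/30$ of the $r_k$ with probability at most $e^{-2K/3600}=e^{-2(n+D)}$. As there are at most $2^{2(n+D)}$ such pairs, we can fix $r_1,\dots,r_K$ so that this happens for none of them, and so that all labels are defined.

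Let $u(x,b)=\langle\lambda_{r_k}(x,b)\mid 1\leq k\leq K\rangle$. This function has depth $D$. It satisfies (a) by the choice of the $r_k$, and (b) by Claim~\ref{c:sound}.
\end{proof}

\section{Exact invariants}\label{s:exact}

\subsection{Rounding}\label{s:round}

No fixed coordinate of $u$ need be constant on a class. We will instead attach to each class a small set of pairs $(k,\lambda)$ that all its members can list.

\begin{proof}[Proof of Theorem~\ref{t:trees}]
Take $u$ as in Proposition~\ref{p:approx}. For $1\leq k\leq K$ and $\lambda\in\Lambda$, consider all pairs $(\kappa,v)$ such that $v_k=\lambda$ and $\kappa$ is a branch with label $v$ of the tree for some $u(x,\cdot)$. If two of these branches are compatible, then their elements are equivalent in any world extending both, by Proposition~\ref{p:approx}(b). Their labels then have distance at most $\frac1{30}$ by Proposition~\ref{p:approx}(a). So Lemma~\ref{l:lookup} gives a tree of depth at most $(2D+1)D$ that computes a vector $P_b(k,\lambda)\in\Lambda^K$, such that
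\begin{equation}\label{e:pointer}
d\big(P_b(k,v_k),v\big)\leq\tfrac1{10}\quad\text{for all $k$, whenever $v=u(x,b)$ for some $x$.}
\end{equation}

Fix $b$ and omit it from the notation. Call a pair $(k,\lambda)$ \emph{good} if, for $p=P(k,\lambda)$, more than $K/2$ indices $j$ satisfy
\begin{equation}\label{e:good}
d(P(j,p_j),p)\leq\tfrac2{10}\quad\text{and}\quad P(j,p_j)_k=\lambda.
\end{equation}
This condition does not refer to any element of $X$. Let
\[
W(x)=\{(k,\lambda)\mid(k,\lambda)\text{ is good and }d(P(k,\lambda),u(x))\leq\tfrac12\}.
\]

\begin{claim}\label{c:nonempty}
$W(x)\neq\emptyset$.
\end{claim}

\begin{proof}
Let $v=u(x)$. By \eqref{e:pointer}, at most $K^2/10$ pairs $(j,k)$ satisfy $P(j,v_j)_k\neq v_k$. So there is some $k$ for which at most $K/10$ indices $j$ do so. Let $\lambda=v_k$ and $p=P(k,\lambda)$. Then $d(p,v)\leq\frac1{10}$. Hence at least $8K/10$ indices $j$ satisfy both $p_j=v_j$ and $P(j,v_j)_k=\lambda$. For these, \eqref{e:good} follows from \eqref{e:pointer} and the triangle inequality. Thus $(k,\lambda)\in W(x)$.
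\end{proof}

\begin{claim}\label{c:gap}
Let $(k,\lambda)\in W(x)$ and $v=u(x)$. Then $d(P(k,\lambda),v)\leq\frac3{10}$, and $\lambda=P(j,v_j)_k$ for some $j$.
\end{claim}

\begin{proof}
The vector $p=P(k,\lambda)$ agrees with $v$ in at least $K/2$ coordinates. So some $j$ with $p_j=v_j$ satisfies \eqref{e:good}. Then $P(j,v_j)$ is within $\frac2{10}$ of $p$ and within $\frac1{10}$ of $v$, and its $k$th coordinate is $\lambda$.
\end{proof}

If $x\sim x'$, then $W(x)=W(x')$ by Claim~\ref{c:gap}, since $\frac3{10}+\frac1{30}\leq\frac12$. If $W(x)\cap W(x')\neq\emptyset$, then $d(u(x),u(x'))\leq\frac6{10}$ by the same claim, and so $x\sim x'$. Let $f(x,b)$ be the least element of $W(x)$ in a fixed order of the pairs. It exists by Claim~\ref{c:nonempty}, and $f$ is a complete invariant.

To compute $f(x,b)$, first compute $v=u(x)$ and the $K$ vectors $P(j,v_j)$. By Claim~\ref{c:gap}, this leaves at most $K^2$ candidates for membership in $W(x)$. Each of them is tested with $K+1$ evaluations of $P$. The depth is therefore $O(K^3D^2)=O(n^{130})$.
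\end{proof}

\subsection{Extending an invariant}

A short string may be equivalent to arbitrarily long ones, and these must all receive the name of the short string. For this reason we need invariants that cohere as $X$ grows.

\begin{lemma}\label{l:extend}
Let $\sim_b$ be an equivalence relation on a finite set $X$ for every world $b$, let $\emptyset\neq X_0\subseteq X$ and let $D\geq1$. Suppose that $f$ and $g$ are complete invariants of depth $D$ on $X_0$ and $X$, respectively, with disjoint sets of values. Then there is a complete invariant $h$ of depth $21D^2$ on $X$ that agrees with $f$ on $X_0$ and takes only values of $f$ and $g$.
\end{lemma}

\begin{proof}
Consider the triples $(\kappa,\alpha,\beta)$ such that for some $x\in X_0$, $\kappa$ is the union of a branch of $f(x,\cdot)$ with label $\alpha$ and a compatible branch of $g(x,\cdot)$ with label $\beta$. Then $|\kappa|\leq2D$. If $(\kappa,\alpha,\beta)$ and $(\kappa',\alpha',\beta')$ have compatible assignments, then $\alpha=\alpha'\iff\beta=\beta'$.

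Apply Lemma~\ref{l:lookup} with the discrete metric and $\gamma=0$, once for each fixed value $\beta$ of $g$ and once for each fixed value $\alpha$ of $f$. We obtain trees of depth at most $10D^2$ that compute a value $P_b(\beta)$ of $f$ and a value $Q_b(\alpha)$ of $g$, such that for all $x\in X_0$,
\[
P_b(g(x,b))=f(x,b),\qquad Q_b(f(x,b))=g(x,b).
\]
For $x\in X$ and $\beta=g(x,b)$, let
\[
h(x,b)=
\begin{cases}
P_b(\beta)&\text{if }Q_b(P_b(\beta))=\beta,\\
\beta&\text{otherwise.}
\end{cases}
\]
For fixed $b$, this is an injective function of $\beta$, so $h$ is a complete invariant. It agrees with $f$ on $X_0$ and has depth $D+20D^2$.
\end{proof}

\section{Generic oracles}\label{s:oracle}

We identify a set of strings with its characteristic sequence. A set $G$ is \emph{$1$-generic} if for every computably enumerable set $S$ of finite sequences, some initial segment of $G$ belongs to $S$ or has no extension in $S$. The $1$-generic sets are comeager. Fix $A$ and $G$ as in Theorem~\ref{t:oracle}, and note that $A$ is computable. All machines are clocked, so that their time bounds hold for every oracle.

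Theorem~\ref{t:oracle} follows from the next two propositions. The method of passing from decision trees to algorithms by means of a complete set is that of Rackoff \cite{Ra} and Blum and Impagliazzo \cite{BI}; see also \cite{FFKL}.

\begin{proposition}
$\Ker=\PEq$ relative to $A\oplus G$.
\end{proposition}

\begin{proof}
Suppose that a polynomial-time machine $N$ decides an equivalence relation with oracle $A\oplus G$. Let $S$ be the set of finite sequences $\tau$ such that computations of $N^{A\oplus\tau}$, with all queries to the second oracle inside $\dom\tau$, witness a failure of reflexivity, symmetry or transitivity. This set is computably enumerable and contains no initial segment of $G$. So some initial segment $\sigma$ of $G$ has no extension in $S$. Then $N^{A\oplus G'}$ decides an equivalence relation for \emph{every} $G'$ that extends $\sigma$.

Let $m_j=2^{3^j}$ and let $X_j$ be the set of strings of length at most $m_j$. Let $t$ be an increasing polynomial such that $t(m)$ bounds the running time of $N$ on pairs of strings of length at most $m$. Let $V_j$ be the set of strings of length at most $t(m_j)$ whose membership is not decided by $\sigma$. Together with $A$ and $\sigma$, the machine $N$ defines an equivalence relation $\sim_b$ on $X_j$ for each $b\in\{0,1\}^{V_j}$. It is decided by trees of depth at most $t(m_j)$. By Theorem~\ref{t:trees}, there is an integer $e\geq2$ such that each $X_j$ has a complete invariant $g_j$ of depth $m_j^e$.

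Let $D_j=m_j^{3e}$ and $\ell_j=m_j+1+D_j$. By recursion on $j$, let $h_j$ be the lexicographically first family of decision trees over $V_j$, indexed by $X_j$, such that
\begin{enumerate}
\item the trees have depth at most $D_j$ and their labels are strings of length at most $\ell_j$,
\item they compute a complete invariant on $X_j$, and
\item if $j>0$, then the trees for $x\in X_{j-1}$ are those of $h_{j-1}$.
\end{enumerate}
We check that such a family exists. Since $g_j$ has at most $2^{\ell_j}$ values, we can take them to be strings of length exactly $\ell_j$. For $j=0$ we can then use $g_0$. For $j>0$, both $h_{j-1}$ and $g_j$ have depth $D_{j-1}=m_j^e$, and their values are distinct because $\ell_{j-1}<\ell_j$. Lemma~\ref{l:extend} gives an extension of $h_{j-1}$ of depth $21m_j^{2e}$. This is at most $D_j$, since $m_j^e\geq64$.

Each candidate for $h_j$, and each world over $V_j$, has a description of length $2^{m_j^{O(1)}}$. The queries of $N$ to $A$ have length polynomial in $m_j$, so they can be answered in space $2^{m_j^{O(1)}}$. Hence $h_0,\dots,h_j$ can be found by exhaustive search in space $2^{m_j^{O(1)}}$.

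Given $x$, let $j$ be least with $x\in X_j$. Then $m_j\leq\max(2,|x|^3)$. From $x$ and a sequence of answers, one can thus compute in exponential space the next query or the label in the tree of $h_j$ for $x$. These have length polynomial in $|x|$, so they can be obtained bit by bit in polynomial time with oracle $A$. By following the tree with answers from $G$, we compute a function $f$ in polynomial time relative to $A\oplus G$.

By (c), $f(x)=h_j(x,G\res V_j)$ for all $j$ with $x\in X_j$. Any two strings lie in a common $X_j$. So $f$ is a complete invariant for the given relation by (b).
\end{proof}

We include the known argument for the separation (cf.\ \cite{BG1,FG}) for completeness.

\begin{proposition}
$\CF\neq\Ker$ relative to $A\oplus G$.
\end{proposition}

\begin{proof}
Let $x\sim y$ if $x=y$, or if $|x|=|y|$ and $x,y\in G$. A complete invariant sends $x$ to $0^{|x|+1}$ if $x\in G$, and to $1x$ otherwise.

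Fix a machine $N$ with polynomial time bound $t$. The set of finite sequences which witness that $N$ is not a canonical form for this relation is computably enumerable. It suffices to show that it contains an extension of each $\sigma$.

Take $m$ such that $2^m>2t(m)+1$ and $\sigma$ decides no string of length $m$. For $B\subseteq\{0,1\}^m$, let $G_B$ be the extension of $\sigma$ whose new elements are exactly those of $B$. If $N^{A\oplus G_{\{x\}}}(x)\neq x$ for some $x$ of length $m$, then $N$ fails for $G_{\{x\}}$, since the class of $x$ is a singleton there. Otherwise, note that each of these $2^m$ computations makes at most $t(m)$ queries. So there are distinct $x,y$ such that the computation for $x$ does not query $y$, and conversely. For $G_{\{x,y\}}$, the strings $x$ and $y$ are equivalent and $N$ fixes both. In either case, a finite extension of $\sigma$ witnesses the failure.
\end{proof}

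\begin{remark}\label{r:ph}
The polynomial hierarchy is infinite relative to $A\oplus G$, and $\cl{NP}\not\subseteq\cl{BQP}$. Indeed, the constructions of Yao \cite{Ya} and H\aa stad \cite{Ha}, and of Bennett, Bernstein, Brassard and Vazirani \cite{BBBV}, defeat each machine by a finite extension of any given initial segment. Their lower bounds are not affected by the fixed oracle $A$. The resulting dense sets of conditions are computably enumerable, so $G$ meets them.
\end{remark}

\section{Unique witnesses}\label{s:up}

In this section, we extract information from the length of an invariant.

\begin{proof}[Proof of Theorem~\ref{t:up}]
Let $L\in\cl{UP}$. After padding, the witnesses for an input $x$ have length $m=2\cdot3^l$, where $m$ is determined by $|x|$ and polynomially bounded in it. We regard them as elements of the field
\[
F_x=\mathbb F_2[Y]/(Y^m+Y^{m/2}+1)
\]
with $2^m$ elements. Consider pairs $(x,z)$ with $z\in F_x[T]$, each coded by a unique string that lists the coefficients of $z$. Let $(x,z)\sim(x',z')$ if $x=x'$ and either $z=z'$, or $z-z'$ vanishes at a witness for $x$. Strings that are not codes form singleton classes.

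This is an equivalence relation, since $x$ has at most one witness. It is in $\PEq$, since the roots in $F_x$ of a nonzero polynomial can be listed deterministically in time polynomial in $m$ and the degree \cite{Be}. So it has a polynomial-time complete invariant $f$. There is a polynomial bound $\ell=\ell(|x|)$ such that $|f(x,c)|\leq\ell$ for all constant polynomials $c\in F_x$.

If $x$ has a witness $w$, then $(x,z)\sim(x,z(w))$ for all $z$. Hence $|f(x,z)|\leq\ell$ for all $z$, whatever its degree. If $x\notin L$, then $f(x,\cdot)$ is injective. There are at least $2^{\ell+2}$ polynomials of degree at most $\ell+1$, and fewer than $2^{\ell+1}$ strings of length at most $\ell$. So a random such polynomial satisfies $|f(x,z)|>\ell$ with probability at least $\frac12$. This shows that $\cl{UP}\subseteq\cl{coRP}$.

The set of pairs $(x,i)$ such that $x$ has a witness with $i$th bit $1$ is also in $\cl{UP}$, and hence in $\cl{coRP}$. For $x\in L$, we can therefore compute the witness with high probability and then verify it. Thus $L\in\cl{RP}\cap\cl{coRP}=\cl{ZPP}$. Every step relativizes.
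\end{proof}

\section{Open problems}\label{s:open}

The proof of Theorem~\ref{t:up} uses randomness only to find a polynomial whose invariant is long.

\begin{question}
Does $\Ker=\PEq$ imply $\cl P=\cl{UP}$?
\end{question}

We have not tried to optimize the bounds in Sections~\ref{s:approx} and~\ref{s:exact}.

\begin{question}
What is the least exponent for which Theorem~\ref{t:trees} holds, up to a constant factor?
\end{question}

Lemma~\ref{l:transfer} and Claim~\ref{c:sound} use transitivity in worlds that arise by planting. Genericity provides this, but such worlds may have very small measure.

\begin{question}
Does $\Ker=\PEq$ hold relative to a random oracle?
\end{question}

\end{document}
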